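\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{nThm}{Theorem}

\newcommand{\n}{\nabla}
\newcommand{\na}{\nabla^{*}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mo}{M^{\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Infinitesimal Einstein rigidity of hyperbolic cone-manifolds\\ by smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent{\bf Abstract}

\smallskip\noindent
We give a short proof of a theorem of Montcouquiol: on a compact hyperbolic cone-manifold of dimension $n\ge3$, singular along a closed submanifold of codimension $2$ and with angles at most $2\pi$, infinitesimal Einstein deformations that fix the angles are trivial. The asymptotic analysis near the singular locus is replaced by an explicit smoothing of the metric and Bochner's inequality on a closed manifold.

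\medskip
\noindent{\bf R\'esum\'e}

\smallskip\noindent
Nous donnons une preuve courte du th\'eor\`eme de Montcouquiol sur la rigidit\'e infinit\'esimale, \`a angles fix\'es et parmi les m\'etriques d'Einstein, des c\^ones-vari\'et\'es hyperboliques d'angles au plus $2\pi$. Un lissage explicite de la m\'etrique et l'in\'egalit\'e de Bochner remplacent l'analyse asymptotique pr\`es du lieu singulier.
\par}

\section{Introduction}

Hodgson and Kerckhoff \cite{HK} proved that a hyperbolic cone-manifold of dimension $3$, singular along a link and with angles at most $2\pi$, is rigid once its angles are fixed. Their argument takes place in the cohomology of a flat bundle, and rests on an analysis of harmonic forms near the link.

Montcouquiol \cite{M1,M2} extended the infinitesimal statement to Einstein deformations in every dimension $n\geq 3$. He follows Koiso's proof for closed manifolds (\cite{Koiso}, \cite[\S12.H]{Besse}): the deformation is first normalized, and then shown to vanish by a Bochner argument. Most of the work goes into the regularity of the $1$-form that performs the normalization. It involves an eigenbasis on the boundary of a tube, the indicial roots of the resulting differential systems, Cheeger's $L^2$ Stokes theorem \cite{Cheeger}, and a comparison of two self-adjoint extensions. The later results of Mazzeo--Montcouquiol \cite{MM} and Weiss \cite{Weiss}, which allow vertices in dimension $3$, also rely on the analysis of singular elliptic operators; see the survey \cite{Mazzeo} for this point of view.

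The purpose of this note is to prove Montcouquiol's theorem without any of these tools. We never determine the behaviour of a solution near the singular locus, and the only differential equation we solve is posed on a smooth closed manifold.

\subsection{Presentation of the results}

We write $H^1$ for the space of $L^2$ tensor fields on the regular part whose covariant derivative is in $L^2$. The main statement is \cite[Th\'eor\`eme 7.1]{M1}, with the angle $2\pi$ also allowed.

\begin{nThm}[\ref{main}]
Let $M$ be a compact hyperbolic cone-manifold of dimension $n\ge3$, whose singular locus is a closed submanifold of codimension $2$ and whose cone angles are at most $2\pi$. Then every infinitesimal Einstein deformation of class $H^1$ is trivial.
\end{nThm}

The $H^1$ condition is the analytic form of the requirement that the angles do not move, as we recall in Section \ref{cone}. Section \ref{einstein} lists the classical identities that we use. Section \ref{ipp} contains a cut-off lemma, which justifies every integration by parts on the cone-manifold.

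The new argument is in Section \ref{norm}. Multiplying the term $dr^2$ of the metric by a nondecreasing function of $r$ removes the singularity. The curvature becomes large, but it stays bounded below, and Bochner's inequality needs nothing more. Solving the normalization equation for the smooth metrics and taking a weak limit gives the following result, which is \cite[Th\'eor\`eme 6.5]{M1}.

\begin{nThm}[\ref{solve}]
Let $M$ be as above and let $\phi$ be an $L^2$ $1$-form. The equation $\Delta\eta+2(n-1)\eta=\phi$ has a unique solution such that $\eta$, $d\eta$ and $\delta\eta$ are in $H^1$.
\end{nThm}

Section \ref{rigidity} deduces the main theorem. It follows Koiso and Montcouquiol; in particular the decomposition \eqref{split} is taken from \cite{M1}.

The idea of smoothing has many precedents. It is the classical route to $H^2$ regularity on convex domains \cite[\S3.2]{Grisvard}. Gromov and Thurston \cite{GT} smoothed hyperbolic cone metrics by warped products, and smooth approximations of cone metrics are a standard tool in K\"ahler geometry \cite{CGP}. Bochner's inequality for $1$-forms holds on singular spaces with Ricci curvature bounded below \cite{Gigli,Honda}, and these include cone-manifolds with angles at most $2\pi$ \cite{BKMR}. Here we also need the inequality for $2$-forms, so we bound the whole curvature operator. None of these results is used below, and we know of no earlier proof of the rigidity theorem along these lines.

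\section{Cone-manifolds and their deformations}\label{cone}

Let $M$ be a closed manifold of dimension $n\ge3$, and let $\Sigma$ be a closed embedded submanifold of codimension $2$, with components $\Sigma_1,\dots,\Sigma_m$. We put $\Mo=M\setminus\Sigma$. No orientability is assumed.

\begin{Def}
A {\em hyperbolic cone metric} with angles $\alpha_i=2\pi a_i>0$ is a metric $g$ of curvature $-1$ on $\Mo$ such that each point of $\Sigma_i$ has a neighbourhood $D^2\times V$ in $M$, with $V\subset\Sigma_i$, on which
\begin{equation}\label{model}
g=dr^2+a_i^2\sinh^2 r\,d\theta^2+\cosh^2 r\;g_i .
\end{equation}
Here $r$ and $\theta\in\mathbb R/2\pi\mathbb Z$ are polar coordinates on the disc $D^2$, and $g_i$ is a hyperbolic metric on $\Sigma_i$ (any metric if $n=3$).
\end{Def}

The angle $\theta$ is only locally defined, but $r$ is the distance to $\Sigma$. For small $\eps>0$, the tube $U_\eps=\{r<\eps\}$ has one component around each $\Sigma_i$ and is covered by charts of the above form.

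As in \cite[\S2]{M1} and \cite[\S2.2]{M2}, an infinitesimal deformation of the cone structure is a symmetric $2$-tensor on $\Mo$ which, up to a Lie derivative of $g$, has near $\Sigma_i$ the standard form
\begin{equation}\label{standard}
\lambda_i\,r^2d\theta^2+\sigma+r^2d\theta\cdot\tau+q .
\end{equation}
The constant $\lambda_i$ is proportional to the variation of $\alpha_i$. The smooth symmetric $2$-tensor $\sigma$ and the smooth $1$-form $\tau$ come from $\Sigma_i$, and describe the variation of $g_i$ and the twist. The remainder $q$ is bounded, as is $\n q$. The deformation {\em preserves the angles} if all the $\lambda_i$ vanish.

In that case the tensor \eqref{standard} is in $H^1$. Indeed, in an orthonormal frame $e_r,e_\theta,e_1,\dots,e_{n-2}$ adapted to \eqref{model}, the only unbounded connection terms are $\n_{e_\theta}e_r=\coth r\,e_\theta$ and $\n_{e_\theta}e_\theta=-\coth r\,e_r$. The components of $\sigma+r^2d\theta\cdot\tau$ are bounded, with bounded derivatives, and those involving $e_r$ or $e_\theta$ are $O(r)$. So this tensor and its covariant derivative are bounded, and the volume is finite.

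\section{Einstein deformations and the normalization equation}\label{einstein}

Derivatives on $\Mo$ are taken in the sense of distributions, and $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ denote the $L^2$ product and norm. We use the notation of \cite{Besse}. Thus $\Delta=d\delta+\delta d$ on forms, $\delta h=\na h$ for a symmetric $2$-tensor $h$, and $\delta^*\eta$ is the symmetric part of $\n\eta$ for a $1$-form $\eta$. We have
\begin{equation}\label{sym}
\n\eta=\delta^*\eta+\tfrac12d\eta,\qquad \tr\delta^*\eta=-\delta\eta .
\end{equation}
The Bianchi operator is $\beta h=\delta h+\frac12d\tr h$. The identities of this section are local and classical; see \cite[\S\S1.I, 1.K and 12.69]{Besse}.

At a hyperbolic metric, twice the linearization of $g\mapsto\mathrm{Ric}(g)+(n-1)g$ is
\begin{equation}\label{E}
E'(h)=\na\n h-2h+2(\tr h)g-2\delta^*\beta h .
\end{equation}
An {\em infinitesimal Einstein deformation} is a symmetric $2$-tensor $h$ with $E'(h)=0$. It is {\em trivial} if $h=\delta^*\eta$ for a $1$-form $\eta$ on $\Mo$, that is, if it is a Lie derivative of $g$. Invariance under diffeomorphisms gives $E'\circ\delta^*=0$. On $1$-forms,
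\begin{equation}\label{L}
L:=2\beta\delta^*=\na\n+(n-1)=\Delta+2(n-1).
\end{equation}
Hence $h_0-\delta^*\eta$ lies in the kernel of $\beta$ exactly when $\eta$ solves the {\em normalization equation} $L\eta=2\beta h_0$.

Finally, we regard a $2$-tensor $k$ as a $1$-form with values in $T^*\Mo$. Its exterior derivative is $d^\n k(X,Y)=(\n_Xk)(Y,\cdot)-(\n_Yk)(X,\cdot)$, and $\delta^\n$ is the formal adjoint of $d^\n$. In curvature $-1$, the Ricci identity gives, for a $1$-form $\eta$ and a symmetric $2$-tensor $h$,
\begin{gather}
d^\n\n\eta=\eta\wedge g,\quad\text{where }(\eta\wedge g)(X,Y)=\eta(X)g(Y,\cdot)-\eta(Y)g(X,\cdot),\label{ricci}\\
\na\n h=\delta^\n d^\n h+\n\delta h+nh-(\tr h)g.\label{weitz}
\end{gather}

\section{A lemma for integration by parts}\label{ipp}

The next lemma holds for all cone angles. It appears in \cite[Corollaire 5.5]{M1}; we prove it with the usual logarithmic cut-off.

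\begin{Lem}\label{dense}
Smooth tensor fields with compact support in $\Mo$ are dense in $H^1$.
\end{Lem}

\begin{proof}
Let $u\in H^1$. The truncations $u_N=u/\max(1,|u|/N)$ satisfy $|u_N|\le|u|$ and $|\n u_N|\le|\n u|$. Almost everywhere on $\{|u|\le N\}$ we have $u_N=u$ and $\n u_N=\n u$. By dominated convergence $u_N\to u$ in $H^1$, so we may assume that $u$ is bounded.

Let $\chi_\eps$ be equal to $0$ on $U_{\eps^2}$, to $1$ outside $U_\eps$, and to $\log(r/\eps^2)/|\log\eps|$ in between. Near $\Sigma$ the volume element is at most $Cr\,dr\,d\theta\,dv_\Sigma$, so
$$\|d\chi_\eps\|^2\le\frac{C'}{|\log\eps|^2}\int_{\eps^2}^{\eps}\frac{dr}{r}=\frac{C'}{|\log\eps|}\longrightarrow0 .$$
As $u$ is bounded, $\chi_\eps u\to u$ in $H^1$. Each $\chi_\eps u$ has compact support in $\Mo$ and can be mollified.
\end{proof}

In particular, for $u\in H^1$ and a constant $c>0$,
\begin{equation}\label{inj}
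\na\n u+cu=0\quad\Longrightarrow\quad u=0 .
\end{equation}
Indeed, $\ip{\n u}{\n v}+c\ip uv=0$ for every $v\in C_c^\infty(\Mo)$, and the lemma allows us to take $v=u$.

\section{Study of the normalization equation}\label{norm}

From now on {\bf all cone angles are at most $2\pi$}, that is, $a_i\le1$. We put $a=\min_i a_i$.

\subsection{Smoothing the metric}

The curvature operator on $\Lambda^2$ is normalized to be the identity on the unit sphere.

\begin{Lem}\label{smooth}
For every small $\eps>0$ there is a smooth metric $g_\eps$ on the closed manifold $M$ which equals $g$ outside $U_\eps$ and whose curvature operator is at least $-a^{-2}$.
\end{Lem}

\begin{proof}
Near $\Sigma_i$, choose a smooth {\em nondecreasing} function $\psi:[0,\eps]\to[a_i,1]$, equal to $a_i$ near $0$ and to $1$ near $\eps$. This is possible because $a_i\le1$. On this component of $U_\eps$ put
$$g_\eps=g-(1-\psi(r)^2)\,dr^2=\psi(r)^2dr^2+a_i^2\sinh^2r\,d\theta^2+\cosh^2r\;g_i ,$$
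and put $g_\eps=g$ outside $U_\eps$. The first expression shows that $g_\eps$ does not depend on the chart. For $r$ close to $0$ it equals $a_i^2(dr^2+\sinh^2r\,d\theta^2)+\cosh^2r\;g_i$, which is smooth across $\Sigma_i$.

With $ds=\psi\,dr$, $f=a_i\sinh r$ and $w=\cosh r$, the metric is the doubly warped product $ds^2+f^2d\theta^2+w^2g_i$. Its curvature operator is diagonal in the basis of $\Lambda^2$ given by an adapted orthonormal frame $e_s,e_\theta,e_1,\dots,e_{n-2}$. (Each of $e_\theta,e_1,\dots,e_{n-2}$ is reversed by a local isometry fixing the other vectors of the frame, and this forces the off-diagonal entries to vanish.) The eigenvalues are therefore the sectional curvatures
\begin{align*}
K_{s\theta}&=-\frac{f_{ss}}f=-\frac1{\psi^2}+\frac{\psi'}{\psi^3}\coth r,
&K_{\theta k}&=-\frac{f_sw_s}{fw}=-\frac1{\psi^2},\\
K_{sk}&=-\frac{w_{ss}}w=-\frac1{\psi^2}+\frac{\psi'}{\psi^3}\tanh r,
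&K_{kl}&=-\frac{1+w_s^2}{w^2}=-\frac{1+\psi^{-2}\sinh^2r}{\cosh^2r},
\end{align*}
where $\psi'=d\psi/dr$, and $K_{kl}$ occurs only if $n\ge4$. Since $\psi'\ge0$ and $a\le\psi\le1$, all of them are at least $-\psi^{-2}\ge-a^{-2}$. The bound extends to $\Sigma$ by continuity. Outside $U_\eps$ the curvature operator is $-1\ge-a^{-2}$.
\end{proof}

This is the only place where the hypothesis on the angles enters. For an angle greater than $2\pi$ the function $\psi$ would have to decrease, and $K_{s\theta}$ would have no lower bound independent of $\eps$.

\subsection{Solving the equation}

We use Bochner's inequality in the following form (\cite{GM}, \cite[Chapter 9]{Petersen}). On a smooth closed $n$-manifold with curvature operator at least $-\kappa$, every smooth $p$-form satisfies
\begin{equation}\label{bochner}
\|\n\omega\|^2\le\|d\omega\|^2+\|\delta\omega\|^2+p(n-p)\kappa\,\|\omega\|^2 .
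\end{equation}
It follows by integrating the Weitzenb\"ock formula $\Delta=\na\n+W$. For the metrics $g_\eps$ the required bound on $W$ can be read off directly: when the curvature operator is diagonal in an orthonormal frame, $W$ multiplies the basis $p$-form $e^I$ by $\sum_{i\in I,\,j\notin I}K_{ij}$, a sum of $p(n-p)$ sectional curvatures.

\begin{Thm}\label{solve}
Let $M$ be a compact hyperbolic cone-manifold as in Section \ref{cone}, with angles at most $2\pi$. For every $1$-form $\phi\in L^2$, the equation $L\eta=\phi$ has a unique solution on $\Mo$ such that $\eta$, $d\eta$ and $\delta\eta$ are in $H^1$. If $\phi$ is smooth, so is $\eta$.
\end{Thm}

\begin{proof}
Put $c=2(n-1)$, so that $L=\Delta+c$. Choose $\phi_j\in C_c^\infty(\Mo)$ converging to $\phi$ in $L^2$, and then $\eps_j\to0$ such that $\phi_j$ vanishes on $U_{\eps_j}$. The norm of $\phi_j$ is the same for $g$ and for $g_{\eps_j}$.

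In this paragraph, all norms and operators are those of the closed manifold $(M,g_{\eps_j})$. Let $\eta_j$ be the smooth solution of $\Delta\eta_j+c\eta_j=\phi_j$. Exact and coexact forms are orthogonal, so
$$\|\phi_j\|^2=\|d\delta\eta_j\|^2+\|\delta d\eta_j\|^2+2c\big(\|d\eta_j\|^2+\|\delta\eta_j\|^2\big)+c^2\|\eta_j\|^2 .$$
By Lemma \ref{smooth}, inequality \eqref{bochner} holds with $\kappa=a^{-2}$. Applying it to $\eta_j$ and to the closed form $d\eta_j$, we obtain
\begin{equation}\label{bound}
\|\eta_j\|^2+\|\n\eta_j\|^2+\|\n d\eta_j\|^2+\|d\delta\eta_j\|^2\le C\|\phi_j\|^2 ,
\end{equation}
where $C$ depends only on $n$ and $a$.

Restrict the four fields on the left of \eqref{bound} to $M\setminus U_{\eps_j}$, where the metric is $g$, and extend them by zero. They are bounded in $L^2(\Mo,g)$, so they converge weakly along a subsequence. Let $\eta$ be the limit of the first one. Every compact subset of $\Mo$ is disjoint from $\overline{U}_{\eps_j}$ for large $j$. Pairing with test fields therefore shows that the other three limits are $\n\eta$, $\n d\eta$ and $d\delta\eta$, and that $L\eta=\phi$. Thus $\eta$, $d\eta$ and $\delta\eta$ are in $H^1$.

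Uniqueness follows from \eqref{L} and \eqref{inj}, and smoothness from interior elliptic regularity.
\end{proof}

\section{Infinitesimal rigidity of cone-manifolds}\label{rigidity}

\begin{Thm}\label{main}
Let $M$ be a compact hyperbolic cone-manifold of dimension $n\ge3$, whose singular locus is a closed submanifold of codimension $2$ and whose cone angles are at most $2\pi$. Let $h_0$ be a symmetric $2$-tensor with $h_0\in L^2$, $\n h_0\in L^2$ and $E'(h_0)=0$. Then $h_0=\delta^*\eta$ for a $1$-form $\eta\in H^1$, which is smooth on $\Mo$ if $h_0$ is.
\end{Thm}

\begin{proof}
Since $\beta h_0\in L^2$, Theorem \ref{solve} provides a solution of $L\eta=2\beta h_0$ with $\eta,d\eta,\delta\eta\in H^1$. It is smooth if $h_0$ is. We must show that $h=h_0-\delta^*\eta\in L^2$ vanishes. We have $\beta h=0$ and $E'(h)=0$, so \eqref{E} becomes
$$\na\n h-2h+2(\tr h)g=0 .$$
Taking the trace gives $\na\n\tr h+2(n-1)\tr h=0$. The function $\tr h=\tr h_0+\delta\eta$ is in $H^1$, so it vanishes by \eqref{inj}. Hence $\delta h=\beta h=0$ and $\na\n h=2h$, and \eqref{weitz} yields
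\begin{equation}\label{final}
\delta^\n d^\n h+(n-2)h=0 .
\end{equation}

It remains to pair this equation with $h$. By \eqref{sym},
\begin{equation}\label{split}
h=k-\n\eta,\qquad\text{where }k=h_0+\tfrac12d\eta\in H^1 .
\end{equation}
By \eqref{ricci}, $d^\n h=d^\n k-\eta\wedge g$ is in $L^2$. Lemma \ref{dense} gives $k_j,\zeta_j\in C_c^\infty(\Mo)$ with $k_j\to k$ and $\zeta_j\to\eta$ in $H^1$. The compactly supported $2$-tensors $h_j=k_j-\n\zeta_j$ then satisfy
$$h_j\to h\qquad\text{and}\qquad d^\n h_j=d^\n k_j-\zeta_j\wedge g\to d^\n h\qquad\text{in }L^2 .$$
Pairing \eqref{final} with $h_j$ gives $\ip{d^\n h}{d^\n h_j}+(n-2)\ip h{h_j}=0$, and in the limit
$$\|d^\n h\|^2+(n-2)\|h\|^2=0 .$$
Since $n\ge3$, we conclude that $h=0$.
\end{proof}

\begin{Cor}
Under the same hypotheses on $M$, every infinitesimal Einstein deformation of the cone structure that preserves the cone angles is trivial.
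\end{Cor}

\begin{proof}
By Section \ref{cone}, such a deformation differs by a trivial one from a tensor $h_0\in H^1$. Since $E'\circ\delta^*=0$, we still have $E'(h_0)=0$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
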